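# Multipole tidal effects in the post-Newtonian gravitational-wave phase: next-to-leading order for all multipoles

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the adiabatic tidal phase of nonspinning, quasicircular compact binaries at next-to-leading order for every mass and current multipole $\ell\ge3$. The result is in closed form in $\ell$ and the mass ratio, and includes the tails at relative 1.5 and 2.5 post-Newtonian (PN) order. In particular, we obtain the 8PN term of the mass octupole and the 8PN and 9PN terms of the current octupole. For $\ell=2$, the same calculation reproduces the known coefficients of both parities at these relative orders. We also correct a mass factor in the octupole term of the MultipoleTidal model. The relative 2PN terms are not computed.

## I. Introduction

Tidal deformation enters the gravitational-wave phase of binary neutron stars at 5PN order [1]. After the first corrections were found [2–4], Henry, Faye, and Blanchet (HFB) completed the adiabatic phase through 7.5PN order [5]. Three moments contribute there: the mass quadrupole, the current quadrupole, and the mass octupole. Narikawa [6] expressed this phase through the deformabilities of the individual stars (the MultipoleTidal model) and applied it to GW170817 and GW190425.

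The HFB flux has since been corrected and supplemented by the amplitudes [7], and extended to eccentric orbits [8]. Dynamical and quadratic quadrupole responses have been added at 8PN order, and can matter for third-generation detectors [9].

Less is known about higher multipoles. Yagi [10] gave the leading phase for all mass multipoles, and Refs. [5–9] keep at most the leading mass-octupole term. Relativistic octupole corrections are known for the conservative dynamics [11,12]. To our knowledge, no 1PN correction to the phase has been derived for any $\ell\ge3$.

In this study, we derive that correction for all $\ell\ge3$ and both parities. We combine three existing ideas:

- The tidal action can be evaluated on the point-mass solution [11].
- Radiative moments can be read from the coupling to an external field [13].
- Symmetric trace-free (STF) derivatives can be generated along complex null directions, as in the theory of stationary multipoles [14].

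Section II states the phase, and Sec. III derives it. Section IV compares it with earlier results, and Sec. V concludes. The Appendix treats $\ell=2$.

## II. Waveform model for inspiraling binary neutron stars

### A. Multipole tidal interactions

We set $G=c=m_A+m_B=1$ and write $X_{A,B}=m_{A,B}$, $\eta=X_AX_B$, and $\Delta=X_A-X_B$. The PN parameter is $x=\Omega^{2/3}$, where $\Omega$ is the orbital frequency. The tidal action of body $A$ is [11,15]

$$
S_T=\sum_\ell\frac1{2\,\ell!}\int d\tau_A\Big[\mu_A^{(\ell)}G_LG^L+\frac{\ell}{\ell+1}\sigma_A^{(\ell)}H_LH^L\Big].\tag{1}
$$

The tidal moments are STF derivatives of the regularized Weyl tensor in the rest frame of $A$:

$$
G_L=-\nabla_{\langle L-2}C_{a_{\ell-1}|0|a_\ell\rangle0},\qquad H_L=2\nabla_{\langle L-2}C^*_{a_{\ell-1}|0|a_\ell\rangle0}.\tag{2}
$$

This is the definition of Ref. [15]. For $\ell\ge4$, other definitions differ by curvature-squared terms, which moves contributions between Eq. (1) and the nonlinear tidal couplings.

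We work to first order in $\Lambda_A^{(\ell)}=\mu_A^{(\ell)}/m_A^{2\ell+1}$ and $\Sigma_A^{(\ell)}=\sigma_A^{(\ell)}/m_A^{2\ell+1}$. The contributions of different multipoles and bodies then add. For a mass ($+$) or current ($-$) multipole, we define

$$
\begin{aligned}
(+):&\quad \xi=\tfrac12(2\ell-1)!!\,X_BX_A^{2\ell}\Lambda_A^{(\ell)}x^k,&&k=2\ell+1,&&p=2\ell+2,\\
(-):&\quad \xi=4(2\ell-1)!!\,X_BX_A^{2\ell}\Sigma_A^{(\ell)}x^k,&&k=2\ell+2,&&p=2\ell .
\end{aligned}\tag{3}
$$

We also use

$$
D=(2\ell-1)(2\ell-3),\quad \kappa=\frac{(\ell-2)(\ell-3)}{2\ell-1},\quad W=\frac{(2\ell)!!}{(2\ell-1)!!},\quad \beta=\frac{15}8W-3\ell-2 .
$$

### B. General form

Our main result is that each multipole $\ell\ge3$ of body $A$ contributes

$$
\boxed{\;\Psi=-\frac{3\,\xi}{128\eta\,x^{5/2}}\sum_{n}\frac{40\,c_n\,x^n}{(2k+2n-5)(2k+2n-8)}\;}\tag{4}
$$

to the stationary-phase waveform. With $e_0=\frac23(k+1)(2k-1)$, the coefficients are

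$$
\begin{aligned}
c_0&=e_0+\tfrac43p,\qquad c_1=\bar c+\big(\tfrac{743}{336}+\tfrac{11}4\eta\big)c_0,\qquad c_{3/2}=-4\pi c_0,\\
c_{5/2}&=\pi\Big[\tfrac43(2k-1)\eta+\tfrac{85}{48}p\Delta^2+s_2-4\bar c-\big(\tfrac{7729}{672}-\tfrac{13}8\eta\big)c_0\Big].
\end{aligned}\tag{5}
$$

We do not determine $c_2$ or the terms with $n\ge3$. In Eq. (5),

$$
\begin{aligned}
\bar c&=\tfrac23(k+2)(2k+1)a_E+\big(\tfrac32+\tfrac\eta6\big)e_0+2a_{22}+\tfrac{155}{168}p\Delta^2+s_1,\\
a_E&=p\big(1-\tfrac\eta3\big)+a_v+a_r,\\
a_{22}&=\tfrac23p\big(a_E+\tfrac{61}{42}-\tfrac67\eta\big)-\tfrac23(2a_v-a_r)+2a_q .
\end{aligned}\tag{6}
$$

For the mass multipoles,

$$
\begin{aligned}
a_v&=3+\frac\kappa2-\frac{X_B^2}2,\qquad a_r=-\frac{5(\ell+1)}{2\ell-1}X_A+(2\beta-1)X_B,\\
a_q&=(\ell+1)\Big(\eta-\frac14\Big)+\frac{15(\ell-3)}{4D}-\frac{X_B^2}2+\frac{40}{63}\delta_{\ell3},\\
s_1&=\frac{1367\Delta}{252X_B}\delta_{\ell3},\qquad s_2=\frac{781\Delta}{72X_B}\delta_{\ell3}.
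\end{aligned}\tag{7}
$$

For the current multipoles,

$$
\begin{aligned}
a_v&=2+\frac\kappa4-2\eta-\frac{X_B^2}2,\qquad a_r=\Big(\frac{3\ell-4}{2\ell-1}-\frac4{\ell+1}\Big)X_A+(2\beta+3)X_B,\\
a_q&=\Big(\ell-\frac73\Big)\eta-\frac{5(\ell-4)}{24}+\frac{119\ell-292+40X_A}{24D}-\frac{X_B^2}2+\frac{X_B}9\delta_{\ell3},\\
s_1&=\frac{\Delta^2}{12}+\frac{5\Delta}{12D}+\Big[\frac{677}{1008}\Delta-\frac{10(1-3\eta)}{63X_B}\Big]\delta_{\ell3},\\
s_2&=-\frac{\Delta^2}6-\frac{5\Delta}{6D}+\frac{5519}{4032}\Delta\,\delta_{\ell3}.
\end{aligned}\tag{8}
$$

### C. Multipole component form of tidal phase

We now set $\ell=3$, so that $D=15$, $\kappa=0$, and $\beta=-5$. We abbreviate $X=X_A$.

#### 1. Mass octupole

Here $a_E=-\frac12+\frac{16}3X+\frac{13}6X^2$ and $a_{22}=(-461+2344X+491X^2)/63$. The phase is

$$
\begin{aligned}
\Psi^{\rm MassOct}={}&\frac{3x^{9/2}}{128\eta}\Lambda_A^{(3)}X^6\Big[-\frac{4000}9(1-X)\big(1-2\pi x^{3/2}\big)\\
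&-\frac{25}{1848}\big(56253+135738X-188468X^2-2156X^3\big)x+(\cdots)x^2\\
&+\frac{25\pi}{6468}\big(555451+485794X-529312X^2-506464X^3\big)x^{5/2}\Big]+(A\leftrightarrow B).
\end{aligned}\tag{9}
$$

The dots mark the undetermined coefficient. The leading term is of 7PN order.

#### 2. Current octupole

Here $a_E=\frac12+4X+\frac72X^2$ and $a_{22}=(24+460X+275X^2)/21$. The phase starts at 8PN order:

$$
\begin{aligned}
\Psi^{\rm CurrentOct}={}&\frac{3x^{11/2}}{128\eta}\Sigma_A^{(3)}X^6\Big[-\frac{29400}{11}(1-X)\Big(1-\frac{16\pi}7x^{3/2}\Big)\\
&-\frac{25}{273}\big(83749+69645X-121002X^2-32424X^3\big)x+(\cdots)x^2\\
&+\frac{25\pi}{8736}\big(7712627-352257X+131550X^2-7494480X^3\big)x^{5/2}\Big]+(A\leftrightarrow B).
\end{aligned}\tag{10}
$$

### D. Identical-NS form

For two identical neutron stars (NSs), these expressions become

$$
\begin{aligned}
\Psi^{\rm MassOct}&=-\frac{3x^{9/2}}{128\eta}\frac{125}{18}\Lambda^{(3)}\Big[1+\frac{460413}{98560}x-2\pi x^{3/2}+(\cdots)x^2-\frac{20547}{1960}\pi x^{5/2}\Big],\\
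\Psi^{\rm CurrentOct}&=-\frac{3x^{11/2}}{128\eta}\frac{3675}{88}\Sigma^{(3)}\Big[1+\frac{231737}{40131}x-\frac{16}7\pi x^{3/2}+(\cdots)x^2-\frac{569987}{40131}\pi x^{5/2}\Big].
\end{aligned}\tag{11}
$$

## III. Derivation of the general form

We use a corotating triad with $\mathbf e_1$ pointing from $B$ to $A$ and $\mathbf e_3$ along the orbital angular momentum. The separation is $r$, and $v=\Omega r$, $v_A=X_Bv$. The field point is $\mathbf R$. Vector subscripts denote contraction, as in $Q_{RR}=Q_{ab}R^aR^b$.

### A. Radiative moments from a probe field

We place the binary in a weak corotating vacuum field, which we call the probe. The source moments $I_J$ and $J_J$ of the binary are the coefficients in the linear coupling [13]

$$
L_{\rm probe}=\sum_j\frac1{j!}\Big[I_JG_J^{\rm probe}+\frac j{j+1}J_JH_J^{\rm probe}\Big],
$$

where the probe moments are taken at the origin.

Let $\mathcal L=\mathcal L_0+\mathcal L_T$ be the conservative Lagrangian on the circular solution of frequency $\Omega$. It is stationary in the positions of the bodies. Its tidal part $\mathcal L_T$ is therefore the Lagrangian of Eq. (1) evaluated on the point-mass solution [11]. Likewise, its derivative with respect to a probe amplitude $\epsilon$ is the corresponding source moment. The tidal energy and the fractional tidal change of the $(j,m)$ moment are thus

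$$
E_T=\Omega\,\partial_\Omega\mathcal L_T-\mathcal L_T,\qquad \tau_{jm}=\frac{\partial_\epsilon\mathcal L_T}{\partial_\epsilon\mathcal L_0}\bigg|_{\epsilon=0}.\tag{12}
$$

We write the 1PN metric as $-e^{-2w}dt^2+2\mathbf N\cdot d\mathbf R\,dt+e^{2w}d\mathbf R^2$. The $(2,2)$ probe has electric tensor $Q=q(\mathbf e_1\mathbf e_1-\mathbf e_2\mathbf e_2)$. The $(2,1)$ probe has magnetic tensor $P=b(\mathbf e_1\mathbf e_3+\mathbf e_3\mathbf e_1)$. Their potentials are

$$
w=\tfrac12Q_{RR}+\tfrac{11}{84}R^2\ddot Q_{RR},\qquad \mathbf N=\tfrac23\dot Q_{RR}\mathbf R-\tfrac13\mathbf R\times P\mathbf R .\tag{13}
$$

The $(3,3)$ and $(3,1)$ probes have $w=o\,{\rm Re}(R_1+iR_2)^3$ and $w=oR_1(R_1^2+R_2^2-4R_3^2)$, with $\mathbf N=\dot w\mathbf R$.

With the $q$ probe, the Newtonian center of mass decouples from $r$ and stays at the origin. Its 1PN shift is not needed, because the leading tidal Lagrangian depends on the positions only through $r$. The Einstein–Infeld–Hoffmann Lagrangian, with the coupling $\sum_A m_A(1+\frac32v_A^2-m_B/r)\,w$, reduces to

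$$
\begin{aligned}
\frac{L_0}\eta={}&\frac{v^2}2+\frac1r+\frac{1-3\eta}8v^4+\frac{(3+\eta)v^2}{2r}-\frac1{2r^2}\\
&+\frac{qr^2}2\Big[1+\frac{19}{42}(1-3\eta)v^2-\frac{1-2\eta}r\Big].
\end{aligned}
$$

Stationarity in $r$ gives, at $q=0$,

$$
\begin{gathered}
xr=1-\Big(1-\frac\eta3\Big)x,\qquad \partial_q\ln r=-\frac1{3x^3}\Big[1-\Big(\frac{23}{21}-\frac{19}{42}\eta\Big)x\Big],\\
\partial_q\mathcal L_0=\frac\eta{2x^2}\Big[1-\frac{107-55\eta}{42}x\Big].
\end{gathered}\tag{14}
$$

The last bracket is the standard 1PN $(2,2)$ amplitude [16]. At leading order, the other probes give $\partial_b\mathcal L_0=-\eta\Delta\Omega r^3/3$ and $\partial_o\mathcal L_0=-\eta\Delta r^3$.

### B. Generating functions for the tidal moments

Let $\boldsymbol\zeta$ be a complex null vector in the rest space of $A$, scaled so that $\zeta_1=1$ and $\zeta_2^2+\zeta_3^2=-1$. Consider the geodesic with affine parameter $s$ whose tangent $K$ starts as $\boldsymbol\zeta$. We parallel transport the four-velocity $u$ along it, and set $\mathcal G=-C_{KuKu}$ and $\mathcal H=2C^*_{KuKu}$. Contraction with a null vector performs the STF projection, so Eq. (2) becomes

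$$
G_L\zeta^L=\partial_s^{\ell-2}\mathcal G\big|_0,\qquad H_L\zeta^L=\partial_s^{\ell-2}\mathcal H\big|_0 .\tag{15}
$$

Only the formal Taylor series of the geodesic is used.

For a linear field on flat spacetime, let $A$ move with velocity $V\mathbf e_2$ and Lorentz factor $\gamma$. Then $K=(\omega;1,\gamma\zeta_2,\zeta_3)$ with $\omega=\gamma V\zeta_2$. The self-dual part of $K\wedge u$ gives

$$
\mathcal G+\tfrac i2\mathcal H=\big(G+\tfrac i2H\big)_{ZZ},\qquad \mathbf Z=\big(\gamma(1+iV\zeta_3),\ \zeta_2,\ \gamma(\zeta_3-iV)\big).\tag{16}
$$

Here $G_{ab}$ and $H_{ab}$ are the rank-two fields seen by static observers, and the identity holds for both signs of the explicit $i$. We note that $\mathbf Z\cdot\mathbf K=0$ and $\mathbf Z\times\mathbf K=i\omega\mathbf Z$.

For the field of $B$ at rest, Eq. (16) gives

$$
(\mathcal G,\mathcal H)=\frac{3m_Br^2\,\big(2\gamma^2-1+\omega^2,\ 4\gamma^2V\zeta_3\big)}{(r^2+2rs+\omega^2s^2)^{5/2}} .\tag{17}
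$$

At leading order, $G_L\zeta^L=(-1)^\ell(2\ell-1)!!\,m_B/r^{\ell+1}$ and $H_L\zeta^L=4v\zeta_3G_L\zeta^L$. The STF tensor represented by $\zeta_1^\ell$ has squared norm $\ell!/(2\ell-1)!!$. For $\zeta_1^{\ell-1}\zeta_3$ there is a further factor $(\ell+1)/(2\ell)$. Hence $\mathcal L_T=\eta x\xi\,(xr)^{-p}$ at leading order.

These two tensors have azimuthal numbers $0$ and $\pm1$ about $\mathbf e_1$. In a first-order correction to their squares, we may therefore replace

$$
\zeta_2^2\to-\tfrac12\ \text{ in }\mathcal G,\qquad \zeta_2^2\zeta_3\to-\tfrac14\zeta_3\ \text{ in }\mathcal H .\tag{18}
$$

We count $q\sim\Omega^2$ and $b\sim v\Omega^2$. Once accelerations are eliminated, the relative 1PN correction to the field of $B$ is linear in $v^2$, $m_B/r$, $m_A/r$, $qr^2$, and $br^2/v$. Each coefficient can therefore be computed separately. The tidal field of the probe itself must then be added. Terms that contain $m_A$ but not $m_B$ are scaleless self-field terms and vanish on regularization.

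### C. Velocity terms

In the $(\ell-2)$th derivative of Eq. (17), the term $\omega^2s^2$ gives a factor $1-\kappa\omega^2/2$. The relative corrections are

$$
\begin{aligned}
G_L:&\quad V^2\big[2+(1-\tfrac\kappa2)\zeta_2^2\big]\to\big(\tfrac32+\tfrac\kappa4\big)V^2,\\
H_L:&\quad V^2\big[1-\tfrac\kappa2\zeta_2^2\big]\to\big(1+\tfrac\kappa8\big)V^2 .
\end{aligned}\tag{19}
$$

Velocity addition gives $V=v(1-\eta v^2)$.

### D. Nonlinear terms involving the companion

#### 1. Transport along the null geodesic

We now need $\mathcal G$ at zeroth order, and $\mathcal H$ at first order, in the velocities. The spatial metric is conformally flat, so the geodesic is the line $\mathbf R=\mathbf R_A+\lambda\boldsymbol\zeta$. Its affine parameter obeys $ds=e^{w_0+2\chi}d\lambda$, where $w_0=w(\mathbf R_A)$ and $\chi=w-w_0$. A prime denotes $\partial_\lambda$.

Let $\Theta_{ab}$ be the expansion tensor of the unit normal to the time slices. Let $\hat{\mathbf u}$ be the orthonormal spatial part of $u$, with initial value $\hat{\mathbf v}=\hat v\mathbf e_2$. Parallel transport reads

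$$
\hat{\mathbf u}'=2(\hat{\mathbf v}\cdot\boldsymbol\zeta)\nabla w-(\hat{\mathbf v}\cdot\nabla w)\boldsymbol\zeta-\Theta\boldsymbol\zeta .\tag{20}
$$

Half of the first term comes from the lapse. The other half, and the second term, come from the spatial connection.

Up to a trace, the normal observers measure the electric tensor $e^{-2w}(\partial_{ab}w-3\partial_aw\,\partial_bw-\partial_{(a}\dot N_{b)})$. We write their magnetic tensor as $e^{-2w}\tilde H_{ab}$. The orthonormal tangent is $e^{-\chi}\boldsymbol\zeta$. With $\mathbf g=\nabla w'-3w'\nabla w$, we obtain

$$
\begin{aligned}
\mathcal G&=e^{-2w_0-4\chi}\big[(\mathbf g-\dot{\mathbf N}')\cdot\boldsymbol\zeta\big],\\
\mathcal H&=e^{-2w_0-4\chi}\big[\tilde H_{\zeta\zeta}+4\mathbf g\cdot(\hat{\mathbf u}\times\boldsymbol\zeta)\big].
\end{aligned}\tag{21}
$$

Split either bracket into parts $F_1$ and $F_2$, linear and quadratic in the potentials. After the change of variable from $s$ to $\lambda$, the tidal moment is

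$$
e^{-\ell w_0}\,\partial_\lambda^{\ell-2}(F_1+\hat F_2)\big|_0,\qquad \hat F_2=F_2-4\chi F_1-2F_1'\int_0^\lambda\chi\,d\lambda .\tag{22}
$$

#### 2. Field in the frame of the companion

In the freely falling frame of $B$, the field is a Schwarzschild metric with quadrupole tides $Q$ and $P$ [17]. We need it to first order in time derivatives, with cross terms linear in $m_B$. Let $\rho$ be the areal radius, $\mathbf n$ the radial direction, and $\Gamma=1-2m_B/\rho$. In Regge–Wheeler gauge,

$$
g_{tt}=-\Gamma(1-\Gamma\rho^2Q_{nn}),\quad g_{\rho\rho}=\Gamma^{-1}+\rho^2Q_{nn},\quad g_{t\rho}=\tfrac13\rho^2(2\rho+m_B)\dot Q_{nn}.
$$

The angular metric carries the factor $1+\rho^2Q_{nn}$. The odd-parity shift is $-\frac13\Gamma\rho^2\,\mathbf n\times P\mathbf n$.

Setting $R=\rho-m_B$ and $U=m_B/R$ gives $w=U+\frac12Q_{RR}$. Up to a trace,

$$
\Theta_{ab}=-\tfrac23\big(1+\tfrac92U\big)R_{(a}\partial_{b)}\dot Q_{RR}+\tfrac13e^{3U}\partial_{(a}\big[(1-U)(\mathbf R\times P\mathbf R)_{b)}\big].\tag{23}
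$$

The Codazzi equation is $\tilde H_{\zeta\zeta}=-2\boldsymbol\zeta\cdot\nabla\times(e^{-U}\Theta\boldsymbol\zeta)$. It yields

$$
\begin{aligned}
\tilde H_{\zeta\zeta}={}&-(\boldsymbol\zeta\times\mathbf R)\cdot\dot Q\Big[\Big(\frac43+\frac{14}3U\Big)\boldsymbol\zeta+\frac{14}3U\frac{R_\zeta}{R^2}\mathbf R\Big]\\
&+P_{\zeta\zeta}+2U\frac{R_\zeta P_{\zeta R}}{R^2}+U\frac{R_\zeta^2P_{RR}}{R^4}.
\end{aligned}\tag{24}
$$

#### 3. Evaluation for all multipoles

We temporarily use the separation $\hat r$ in this frame as the unit of length. On the line, $R_\zeta=1$ and $R^2=y\equiv1+2\lambda$. We have $w_0=m_B+q/2$ and

$$
\begin{aligned}
\chi&=m_B(y^{-1/2}-1)+q\big[\lambda+\tfrac12(1-\zeta_2^2)\lambda^2\big],\\
F_1^{\mathcal G}&=3m_By^{-5/2}+q(1-\zeta_2^2),\\
F_1^{\mathcal H}&=\zeta_3\big(12m_B\hat v\,y^{-5/2}+4q\hat v-\tfrac43\dot Q_{12}+2P_{13}\big).
\end{aligned}
$$

At order $m_B^0$, Eq. (23) gives $(\boldsymbol\zeta\times\mathbf R)\cdot\Theta\boldsymbol\zeta=-\zeta_3[\frac23\dot Q_{12}(1+\lambda)+\frac16P_{13}y]$. We substitute these expressions into Eqs. (20)–(22) and apply Eq. (18).

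The $m_B^2$ part of $\hat F_2$ is $3m_B^2$ for $\mathcal G$, or $12m_B^2\hat v\zeta_3$ for $\mathcal H$, times

$$
5y^{-3}-y^{-5/2}-5y^{-7/2}.\tag{25a}
$$

The $m_Bq$ part for $\mathcal G$ is $3m_Bq$ times

$$
\begin{aligned}
&(5\lambda^2+\tfrac52\lambda^3)y^{-7/2}-(4\lambda+3\lambda^2)y^{-5/2}+(2+3\lambda)y^{-3/2}-2(y^{-1/2}-1)\\
&\quad=\tfrac5{16}\big(3y^{-7/2}-y^{-5/2}+y^{-3/2}-3y^{-1/2}\big)+2 .
\end{aligned}\tag{25b}
$$

The $m_Bq$ part for $\mathcal H$ is $12m_Bq\hat v\zeta_3$ times

$$
\begin{aligned}
&(5\lambda^2+\tfrac{25}{12}\lambda^3)y^{-7/2}-(4\lambda+\tfrac94\lambda^2)y^{-5/2}+(2+\tfrac94\lambda)y^{-3/2}-\tfrac32(y^{-1/2}-1)\\
&\quad=\tfrac1{96}\big(95y^{-7/2}-27y^{-5/2}+45y^{-3/2}-65y^{-1/2}\big)+\tfrac32 .
\end{aligned}\tag{25c}
$$

Of this, $\frac14\lambda^2y^{-5/2}-\frac16(y^{-1/2}-1)$ comes from the transport equation (20).

The remaining parts for $\mathcal H$ are $m_B\zeta_3$ times

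$$
\begin{aligned}
&\dot Q_{12}\big[-(7y^{-1/2}+\tfrac73y^{-3/2})+(y^{-1/2}+2y^{-3/2}-3y^{-5/2})+\tfrac{16}3(y^{-1/2}-1)\big]\\
&+P_{13}\big[\tfrac12(5y^{-1/2}-y^{-5/2})+\tfrac12(y^{-1/2}-y^{-5/2})-8(y^{-1/2}-1)\big].
\end{aligned}\tag{25d}
$$

In each bracket, the three groups come from Eq. (24), Eq. (20), and $-4\chi F_1$, in that order.

For $\ell\ge3$, the derivatives $\partial_\lambda^{\ell-2}$ at $\lambda=0$, divided by that of $y^{-5/2}$, are as follows.

| Function | $y^{-7/2}$ | $y^{-3}$ | $y^{-3/2}$ | $y^{-1/2}$ | $1$ |
|---|---|---|---|---|---|
| Ratio | $(2\ell+1)/5$ | $3W/8$ | $3/(2\ell-1)$ | $3/D$ | $0$ |

We include the factor $e^{-\ell w_0}$ and restore $r$. Relative to the leading moments written with $\hat r$ and $\hat v$, the corrections are

$$
\begin{aligned}
G_L:\quad&\beta\frac{m_B}r+qr^2\Big[\frac{15(\ell-3)}{8D}-\frac{\ell+1}8\Big],\\
H_L:\quad&\beta\frac{m_B}r+qr^2\Big[\frac{5(9\ell-20)}{16D}-\frac{5\ell+4}{48}\Big]\\
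&-\frac{\dot Q_{12}r^3}v\Big[\frac29+\frac\ell{18(2\ell-3)}\Big]-\frac{P_{13}r^2}v\Big[\frac1{12}+\frac5{4D}\Big].
\end{aligned}\tag{26}
$$

#### 4. Return to the global frame

The tides felt by the moving body $B$ are $\dot Q_{12}=2q\Omega$ and $P_{13}=b-\frac23qvX_A$.

In the probe spacetime, the segment joining the bodies is fixed by the isometry $(t,R_2,R_3)\to-(t,R_2,R_3)$. It is therefore a geodesic orthogonal to both worldlines. Its length, and the relative velocity defined by transport along it, are the invariants

$$
\int_B^Ae^w\,dR_1,\qquad \big[e^{2w}\dot R_2+N_2\big]_B^A+\int_B^A\Theta_{12}\,dR_1 ,
$$

where $\Theta_{12}=-\frac23\dot Q_{12}R_1^2-\frac16P_{13}R_1$ in each frame. We equate their values in the two frames. Including the factor $e^{2U}$ and velocity addition, we find

$$
\begin{aligned}
\hat r&=r\big(1-\tfrac12\eta qr^2\big),\\
\hat v&=v\Big[1-\eta v^2+\frac{2m_B}r+\frac59(1-3\eta)qr^2\Big]-\frac\Delta4br^2+\frac29\dot Q_{12}r^3+\frac1{12}P_{13}r^2 .
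\end{aligned}\tag{27}
$$

### E. Terms involving the mass of the deformed body

We write these relative corrections as $\alpha_\pm m_A/r$.

For $G_L$, body $B$ has acceleration $\mathbf a=m_A\mathbf e_1/r^2$. Its 1PN potentials are

$$
w=\frac{m_B}R\Big(1-\frac{m_A}r-\frac{\mathbf a\cdot\mathbf R}2\Big),\qquad \dot{\mathbf N}=-\frac{4m_B\mathbf a}R .
$$

For $r=1$, they add $-\frac{15}4m_Am_B(y^{-5/2}+y^{-3/2})$ to $F_1^{\mathcal G}$. Thus

$$
\alpha_+=-\frac{5(\ell+1)}{2(2\ell-1)}.\tag{28}
$$

For $H_L$, the $m_Am_B$ term is linear in the velocities. Boost invariance along $\mathbf e_2$ makes it proportional to $v$, and its only possible tensor structure is $\zeta_1^{\ell-1}\zeta_3$. It is therefore a single number, which we compute in the limit $m_B\to0$.

In that limit, $B$ is a test particle at areal radius $\rho=r+m_A$ around $A$. The decaying near-zone solution of the Regge–Wheeler equation [17] at frequency $m\Omega$ is

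$$
\psi\propto\rho^{-\ell}\Big[1+\frac{(\ell-1)(\ell+3)}{\ell+1}\frac{m_A}\rho+\frac{m^2\Omega^2\rho^2}{2(2\ell-1)}\Big].
$$

The corresponding metric function is

$$
h_{t\varphi}\propto\Big(1-\frac{2m_A}\rho\Big)\partial_\rho(\rho\psi)\propto\rho^{-\ell}\Big[1+\frac{(\ell-1)(\ell+2)}{\ell+1}\frac{m_A}\rho+\frac{(\ell-3)m^2\Omega^2\rho^2}{2(\ell-1)(2\ell-1)}\Big].
$$

By the Green-function construction, the tidal amplitude at $A$ is proportional to $m_Bu^t\Omega h_{t\varphi}$ at the particle, with $u^t=1+\frac32x$. The normalization can be corrected only through $m_A\Omega$, which is beyond 1PN order.

On $\zeta_1^{\ell-1}\zeta_3$, the operator $m^2=-\partial_\varphi^2$ gives the factor $(\ell-1)[1-(\ell-2)\zeta_2^2]$. Relative to $\Omega r^{-\ell}$, the correction is therefore

$$
x\Big[\frac32-\ell+\frac{(\ell-1)(\ell+2)}{\ell+1}+\frac{\ell-3}{2(2\ell-1)}-\frac\kappa2\zeta_2^2\Big].
$$

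The $\zeta_2^2$ term agrees with Eq. (19) for every $\ell$, which is an independent check. Subtracting Eq. (19) leaves

$$
\alpha_-=\frac{3\ell-4}{2(2\ell-1)}-\frac2{\ell+1}.\tag{29}
$$

### F. Tidal field of the probe

To build a rank-$\ell$ STF tensor from a rank-$j$ probe, one needs $\ell-j$ factors of the position or velocity of $A$. By dimensional analysis, each factor costs one PN order relative to the companion's field. Among the multipoles $\ell\ge3$, only $\ell=3$ therefore receives such terms at our accuracy.

Define $T_1[Q]=(\mathbf Z\times\mathbf R)\cdot Q\mathbf Z$ and $T_2[Q]=(\mathbf Z\times\mathbf R)\cdot Q\mathbf R$. The quadrupole probe has curvature

$$
\begin{aligned}
\big(G+\tfrac i2H\big)_{ZZ}={}&Q_{ZZ}-\tfrac{2i}3T_1[\dot Q]+\tfrac{11}{42}R^2\ddot Q_{ZZ}-\tfrac27R_Z\ddot Q_{ZR}\\
&-\tfrac i{14}R^2T_1[\partial_t^3Q]+\tfrac i{42}R_ZT_2[\partial_t^3Q]+\dots
\end{aligned}\tag{30}
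$$

The first two terms follow from Eq. (13). The others are fixed by the wave equation and vanishing divergence. The magnetic probe is obtained by $Q\to iP/2$.

Using $\mathbf Z\times\mathbf K=i\omega\mathbf Z$, the $s$-derivative of Eq. (30) through order $\Omega^3$ is

$$
\tfrac53\omega\dot Q_{ZZ}+\tfrac5{21}R_K\ddot Q_{ZZ}-\tfrac{20i}{21}\omega T_1[\ddot Q]-\tfrac{5i}{42}R_KT_1[\partial_t^3Q].
$$

For the mass-octupole probes, Eq. (21) gives $\mathcal H=4(\mathbf v_A\times\boldsymbol\zeta)\cdot\nabla w'-(\boldsymbol\zeta\times\mathbf R_A)\cdot\nabla\dot w'$. Evaluating these expressions at $A$ and applying Eq. (18), we obtain the additions

$$
\begin{aligned}
\delta G_{\zeta\zeta\zeta}&=-\tfrac{100}{21}q\Omega v_A,\\
\delta H_{\zeta\zeta\zeta}&=\zeta_3v_A\big[-\tfrac{10}3q\Omega v_A-\tfrac{55}{42}b\Omega+\tfrac52(48-5m^2)\,o\big],
\end{aligned}\tag{31}
$$

where $m=1,3$ labels the octupole probe. The leading values are $-15m_B/r^4$ and $-60m_Bv\zeta_3/r^4$.

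An octupole probe of the same parity as the tide simply measures the induced moment. For the mass tide, this adds $\mu_A^{(3)}G_{abc}$ to $I_{abc}=-\eta\Delta r^3e_1^{\langle abc\rangle}$. For the current tide, it adds $\sigma_A^{(3)}H_{abc}$ to $J_{abc}=\eta(1-3\eta)r^3v\,e_1^{\langle ab}e_3^{c\rangle}$.

### G. Energy, flux, and phase

We square the tidal moments and multiply by $d\tau_A/dt=1-\frac12X_B^2(v^2+qr^2)-X_B/r$. For the $q$ probe, Eqs. (19), (26)–(29), and (31) give

$$
\mathcal L_T=\eta x\xi\,(xr)^{-p}\big[1+a_vv^2+a_r/r+a_q\,qr^2\big],\tag{32}
$$

with the coefficients listed in Eqs. (7) and (8). Equations (12) and (14) then yield

$$
E_T=\tfrac13\eta x\xi\big[2k-1+(2k+1)a_Ex\big],\qquad \tau_{22}=\xi\big(\tfrac23p+a_{22}x\big).\tag{33}
$$

At fixed $\Omega$, the $(2,1)$, $(3,1)$, and $(3,3)$ moments scale as $r^3$. The leading tidal shift is $\delta r/r=p\xi/3$, with no shift of the center of mass. Hence $\tau_{jm}=\xi(p+t_{jm})$, where $t_{jm}$ comes from the explicit probe dependence of $\mathcal L_T$.

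For the mass multipoles, Sec. III F gives

$$
t_{21}=0,\qquad t_{31}=t_{33}=\frac{2\delta_{\ell3}}{X_B\Delta}.\tag{34}
$$

For the current multipoles, Eqs. (26), (27), and Sec. III F give

$$
\begin{gathered}
t_{21}=\frac32+\frac1\Delta\Big(\frac{15}{2D}-\frac{11}{84}\delta_{\ell3}\Big),\qquad t_{3m}=\frac{48-5m^2}{12\Delta}\delta_{\ell3}\quad(m=1,3),\\
\tau_{32}=-\frac{\xi\,\delta_{\ell3}}{xX_B(1-3\eta)}+O(\xi).
\end{gathered}\tag{35}
$$

The poles at $\Delta=0$ reflect the vanishing of the point-mass moments and cancel in the flux.

The leading point-mass fractions of the flux $\mathcal F$ in these modes are [16]:

| Mode | $(2,1)$ | $(3,3)$ | $(3,1)$ | $(3,2)$ |
|---|---|---|---|---|
| $\mathcal F_{jm}/\mathcal F$ | $\frac1{36}\Delta^2x$ | $\frac{1215}{896}\Delta^2x$ | $\frac1{8064}\Delta^2x$ | $\frac5{63}(1-3\eta)^2x^2$ |

Every other subdominant mode has either a fraction $O(x^2)$ with $\tau=O(\xi)$, or a fraction $O(x^3)$ with $\tau=O(\xi/x)$. Such modes first affect $c_2$.

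Through relative 2.5PN order, the half-integer terms of the circular flux come only from tails [7,16]. These multiply each $\mathcal F_{jm}$ by $1+2\pi m\Omega M_{\rm ADM}$, where $M_{\rm ADM}$ includes $E_T$. The tidal change of the flux is therefore

$$
\begin{aligned}
\delta\ln\mathcal F&=2\tau_{22}+2\sum_{jm}\frac{\mathcal F_{jm}}{\mathcal F}(\tau_{jm}-\tau_{22})+4\pi\Omega E_T\\
&=\xi\Big\{\tfrac43p+\big(2a_{22}+\tfrac{155}{168}p\Delta^2+s_1\big)x+(\cdots)x^2\\
&\qquad+\pi\big[\tfrac43(2k-1)\eta+\tfrac{85}{48}p\Delta^2+s_2\big]x^{5/2}\Big\}.
\end{aligned}\tag{36}
$$

Here each tabulated fraction carries the factor $1+2\pi(m-2)x^{3/2}$, and

$$
\begin{aligned}
s_1&=\Delta^2\Big(\frac{t_{21}}{18}+\frac{1215\,t_{33}}{448}+\frac{t_{31}}{4032}\Big)+\frac{10}{63}(1-3\eta)^2\lim_{x\to0}\frac{x\tau_{32}}\xi,\\
s_2&=\Delta^2\Big(-\frac{t_{21}}9+\frac{1215\,t_{33}}{224}-\frac{t_{31}}{2016}\Big).
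\end{aligned}
$$

Substituting Eqs. (34) and (35) gives the values in Eqs. (7) and (8).

For point masses, $dE/dx=-\frac\eta2[1-(\frac32+\frac\eta6)x+\dots]$. Equation (33) then gives

$$
\delta\ln\Big|\frac{dE}{dx}\Big|=-\xi\Big\{e_0+\Big[\tfrac23(k+2)(2k+1)a_E+\big(\tfrac32+\tfrac\eta6\big)e_0\Big]x+O(x^2)\Big\},\tag{37}
$$

with no half-integer terms at this accuracy. The point-mass ratio $-(dE/dx)/\mathcal F$, divided by its Newtonian value, is [16]

$$
1+\big(\tfrac{743}{336}+\tfrac{11}4\eta\big)x-4\pi x^{3/2}+(\cdots)x^2-\pi\big(\tfrac{7729}{672}-\tfrac{13}8\eta\big)x^{5/2}.
$$

Multiplying this by the difference of Eqs. (37) and (36) gives $-\xi\sum_nc_nx^n$, with the coefficients of Eq. (5).

Finally, the stationary phase obeys $d^2\Psi/d\Omega^2=-2(dE/d\Omega)/\mathcal F$. A relative term $x^N$ in the ratio above integrates to

$$
\frac3{128\eta}\,\frac{40\,x^{N-5/2}}{(2N-5)(2N-8)}.
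$$

Setting $N=k+n$ gives Eq. (4) and completes the derivation.

## IV. Comparing the general form with earlier results

### A. Known limits

For the mass multipoles, $c_0=\frac43(\ell+1)(4\ell+3)$, which is Yagi's leading term [10]. Its counterpart for the current multipoles is $c_0=\frac23(2\ell+1)(4\ell+9)$.

The 1PN amplification coefficient of the effective-one-body tidal potential equals $a_E-\frac32-\frac\eta2+\frac13(k+1)\eta$. Our $a_E$ also holds for $\ell=2$, and gives:

- $\frac52X_A$ for the mass quadrupole;
- $-2+\frac{15}2X_A$ for the mass octupole;
- $1+\frac{11}6X_A+X_A^2$ for the current quadrupole.

All three agree with Ref. [11]. The radiative calculation is tested in the Appendix against the HFB phase for both quadrupoles.

### B. The MultipoleTidal octupole

The component form in Ref. [6] weights $\Lambda_A^{(3)}$ by $X_A^4$. The definitions of that paper give instead

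$$
2\tilde\mu_\pm^{(3)}=\frac{X_B}{X_A}X_A^7\Lambda_A^{(3)}\pm(A\leftrightarrow B),
$$

so the weight is $X_A^6$. The leading term of Eq. (9) has this weight and agrees with Refs. [5,10]. For equal masses, the octupole phase printed in Ref. [6] is four times too large.

Reference [6] considers identical stars with $\Lambda^{(3)}=483$ at $x=0.125$, about 1000 Hz. Substitution in Eq. (11) gives a leading mass-octupole phase of $-0.027$ rad. The 8PN term is $+58\%$ of this value, and the two tail terms are $-28\%$ and $-18\%$. The corrections are thus comparable to the leading octupole term, although small in absolute size for these stars. Their sum should not be read as the full correction, because $c_2$ is unknown.

## V. Conclusion

We have derived the next-to-leading-order adiabatic tidal phase, with its 1.5PN and 2.5PN tails, for all mass and current multipoles $\ell\ge3$. The general result is Eqs. (4)–(8), and the octupole terms are given in component form in Eqs. (9) and (10). Equations (33)–(35) provide the corresponding corrections to the mode amplitudes.

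Every contribution of the couplings (1) with $\ell\ge3$ is now known through 8.5PN order. The total 8PN phase still requires the relative 3PN mass-quadrupole term and the relative 2PN current-quadrupole term. We have not studied the effect of the new terms on parameter estimation.

## Appendix: The quadrupole tides

For $\ell=2$, the constants in Eq. (25) and the undifferentiated probe field (30) also contribute. Together with the factors $e^{-2w_0}$ and $\hat v/v$, the quadrupole probes add

$$
\begin{aligned}
\delta G_{\zeta\zeta}&=\Big(1+\frac{2m_B}r\Big)Q_{\zeta\zeta}+\frac{qv_A^2}7(5\zeta_2^2-4)+\frac32bv_A,\\
\frac{\delta H_{\zeta\zeta}}{\zeta_3}&=\frac43qv_A\Big(1-\frac{v_A^2}7+\frac{2m_B}r\Big)+\frac{10\,qv\,m_B}r+2b\Big(1+\frac{17}{14}v_A^2+\frac{2m_B}r\Big).
\end{aligned}
$$

The $b$ term of $\delta G_{\zeta\zeta}$ has been projected with Eq. (18). The term $Q_{\zeta\zeta}$ is of leading order, so it must be contracted with the unprojected form of Eq. (19). The octupole probes enter at lowest order.

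For the mass quadrupole, with $X=X_A$, Eq. (12) gives

$$
\begin{gathered}
\tau_{22}=\frac\xi{X_B}\Big[6-4X+\frac{119+181X-65X^2-65X^3}{21}x\Big],\\
\tau_{21}=\xi\Big(6-\frac3\Delta\Big),\qquad \tau_{31}=\tau_{33}=\xi\Big(6-\frac6\Delta\Big).
\end{gathered}
$$

For the current quadrupole, it gives

$$
\begin{gathered}
\tau_{22}=\xi\Big[\frac{28}9+\frac{1879+434X+1587X^2}{189}x\Big],\\
\tau_{21}=\xi\Big[\frac{11}2+\frac5{2\Delta}-\frac1{X_B\Delta}\Big(\frac1x+\frac{121}{28}-\frac{29}7X+\frac{65}{21}X^2\Big)\Big],\\
\tau_{33}=\xi\Big(4-\frac{X_B}\Delta\Big),\qquad \tau_{31}=\xi\Big(4-\frac{9X_B}\Delta\Big),\qquad \tau_{32}=\frac{8\xi}{3x(1-3\eta)} .
\end{gathered}
$$

In the second case, $\mathcal F_{21}$ is needed with its 1PN factor $1+(\frac{10}7\eta-\frac{17}{14})x$ [16]. The steps of Sec. III G then give the phase as $\frac3{128\eta}x^{5/2}X^4$ times

$$
\begin{aligned}
&\Lambda_A^{(2)}\Big[-24(12-11X)(1-\pi x^{3/2})-\tfrac5{28}(3179-919X-2286X^2+260X^3)x\\
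&\qquad+(\cdots)x^2+\tfrac\pi{28}(27719-22415X+7598X^2-10520X^3)x^{5/2}\Big]\\
&+\Sigma_A^{(2)}\Big[-\tfrac{20}{21}(1037-1038X)x-\tfrac5{1701}(1220287-761308X-270312X^2-190008X^3)x^2\\
&\qquad+\tfrac{16\pi}{21}(2075-2078X)x^{5/2}\Big].
\end{aligned}
$$

Every displayed coefficient agrees with the corrected HFB result [5] in the component form of Ref. [6].
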